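\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\J}{\mathcal{J}}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\one}{\vv{1}}
\newcommand{\vs}{\boldsymbol{\sigma}}
\newcommand{\ve}{\boldsymbol{\eta}}
\newcommand{\vk}{\boldsymbol{\kappa}}
\newcommand{\vt}{\boldsymbol{\theta}}
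\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ideal}[1]{\langle #1\rangle}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
\newcommand{\ic}{\mathfrak{c}}
\newcommand{\im}{\mathfrak{m}}
\newcommand{\down}[1]{\lfloor #1\rfloor}
\newcommand{\lpr}[2]{[\,#1\,\%\,#2\,]}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\wt}{wt}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Frobenius powers and test ideals of general polynomials]{Frobenius powers of all monomial ideals, and test ideals of general polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the Frobenius powers of an arbitrary monomial ideal in large characteristic $p$. The ideals that occur depend only on the class of $p$ modulo a fixed integer, and on each class the critical exponents are rational functions of $p$.
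We also compute, in every characteristic, all $F$-jumping exponents of a general homogeneous polynomial over an algebraically closed field, together with the Hilbert functions of its test ideals. These ideals can differ from the Frobenius powers of the term ideal.
Finally, we prove the conjecture of Musta\c{t}\u{a} and Srinivas on multiplier ideals and test ideals for every ideal generated by polynomials whose nonzero coefficients are algebraically independent.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=\kk[x_1,\ldots,x_n]$, where $\kk$ is an $F$-finite field of characteristic $p>0$.
Hern\'andez, Teixeira, and Witt \cite{HTW1} attach to each ideal $\ia$ of $R$ a descending family of \emph{Frobenius powers} $\ia^{[t]}$, indexed by the real numbers $t\geq 0$. The values of $t$ at which the family changes are the \emph{critical exponents} of $\ia$.
These invariants were designed to record the singularities of a generic element of $\ia$. For a monomial ideal, they therefore concern generic polynomials with prescribed terms.

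In \cite{HTW2}, the same authors compute them for the powers of $\im=\ideal{x_1,\ldots,x_n}$ and for the diagonal ideals $\ideal{x_1^{d_1},\ldots,x_n^{d_n}}$, and find that the answer is governed by a congruence class of $p$.
In the introduction of \cite{HTW1} they ask whether this is so for every monomial ideal. They also ask whether the critical exponents always have the uniformity properties proposed in \cite[Problems~3.7, 3.8, and~3.10]{MTW}.
Our first theorem gives a positive answer. By Skoda's Theorem \cite[Corollary~3.17]{HTW1}, only parameters $t<1$ need to be considered.

\begin{thmintro}[cf.\ Theorems~\ref{crit: T} and~\ref{powers: T}]\label{A}
Let $\ia$ be a nonzero proper monomial ideal. There are explicit positive integers $D$ and $B$, depending only on the exponents of its generators, with the following property.
As $p$ runs through the primes greater than $B$ in a fixed class modulo $D$, the chain of distinct monomial ideals $\ia^{[t]}$, $0\leq t<1$, does not change, and the $i$-th critical exponent in $(0,1)$ equals
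\[ \lambda_i-\sum_{e\geq 1}\frac{\varepsilon_{i,e}}{p^e}. \]
Here $\lambda_i,\varepsilon_{i,e}\in\frac1D\NN$ do not depend on $p$, and $\varepsilon_{i,e}$ is eventually periodic in $e$, so this is a rational function of $p$.
For every prime $p\equiv 1\bmod D$ and every $t<1$, the ideal $\ia^{[t]}$ has the same monomials as the multiplier ideal $\J(\ia^t)$.
\end{thmintro}

For the ideals of \cite{HTW2}, where much smaller bounds on $p$ are known, the sum has at most one nonzero term. In general it can have infinitely many; see Example~\ref{infinite: E}.
The proof combines a recursion on base $p$ digits, which for a fixed prime underlies the algorithm of Francisco, Mastroeni, Mermin, and Schweig \cite{FMMS}, with a periodicity statement of the kind that Budur, Musta\c{t}\u{a}, and Saito \cite{BuMS} proved for ordinary powers.
A sequel on arbitrary monomial ideals is announced in \cite{HTW1}. We know of no published version, and Theorem~\ref{A} may overlap with it.

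We next consider a general form $f$ of degree $d$.
By \cite[Corollary~6.1]{HTW2}, the test ideal $\tau(f^t)$ equals $(\im^d)^{[t]}$ for $t<1$, provided that $p>d$ and that $\kk$ is the \emph{imperfect} field generated by indeterminate coefficients.
Over an algebraically closed field, that corollary identifies only some of the $F$-jumping exponents; see also \cite{SV} for the smallest one.
It turns out that the equality can fail over such a field, and that further jumps occur. We find all of them, with no condition on $p$.

\begin{thmintro}[cf.\ Theorem~\ref{hilbert: T} and Corollary~\ref{jumps: C}]\label{B}
Let $\kk$ be algebraically closed of any characteristic $p>0$, and let $f$ be a general form of degree $d$ in $n\geq 2$ variables.
For $n\leq k<d$ and $e\geq 0$, let $\rho_e$ be the least positive residue of $kp^e$ modulo $d$, and set
\[ t_e=\frac kd-\frac{\rho_e}{dp^e}. \]
If $0\leq t<k/d$, then
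\[ \dim_\kk\tau(f^t)_{k-n}=\min\left\{\binom{\rho_e-1}{n-1}: e\geq 0,\ t_e\leq t\right\}, \]
and if $t\geq k/d$, then $\tau(f^t)_{k-n}=0$. For $t<1$, the ideal $\tau(f^t)$ contains all forms of degree at least $d-n$.
\end{thmintro}

Thus $\tau(f^t)_{k-n}$ shrinks each time the sequence $\rho_0,\rho_1,\ldots$ reaches a new minimum, until it becomes zero. The critical exponent found in \cite[Theorem~3.6]{HTW2} is the parameter at which it becomes zero.
The proof treats $n=2$ by differentiating with respect to the roots of $f$, and passes to larger $n$ by taking an exterior power.
It also removes the restriction on the characteristic from Bouw's theorem \cite{Bouw} on the $p$-rank of a generic cyclic cover of the projective line; see Remark~\ref{bouw: R}.

Our last result concerns a conjecture of Musta\c{t}\u{a} and Srinivas \cite[Conjecture~1.2]{MS}. It predicts that the multiplier ideals of an ideal in characteristic zero specialize to test ideals, at all parameters at once, for a dense set of reductions.
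This was proved for diagonal polynomials in \cite[Theorem~6.4]{HTW2}, and recently by Shibuta \cite{Shi} for polynomials with affinely independent exponents.
In both cases, a rescaling of the variables and of the polynomial makes the coefficients generic. We show that genericity of the coefficients is enough, for any exponents and any number of generators.

\begin{thmintro}[cf.\ Corollary~\ref{principal: C} and Theorem~\ref{MS: T}]\label{C}
The Musta\c{t}\u{a}--Srinivas conjecture holds for every nonzero ideal of $\CC[x_1,\ldots,x_n]$ generated by polynomials whose nonzero coefficients are, taken together, algebraically independent over $\QQ$.
Moreover, for each finite nonempty set of monomials, generating an ideal $\ia$, there is an integer $N$ such that if $p\equiv 1\bmod N$, then a general $\overline{\FF}_p$-linear combination $f$ of these monomials satisfies $\tau(f^t)=\J(\ia^t)$ for all $0\leq t<1$.
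\end{thmintro}

The corresponding statement for the $F$-pure threshold of one polynomial is due to Hern\'andez \cite{Her}.
Our argument rests on a determinant with a unique leading term. It is in the spirit of Wan's work on generic Newton polygons \cite{Wan}, and of the proof by Adolphson and Sperber \cite{AS} that the generic Hasse--Witt matrix is invertible.
We do not settle the conjecture for special coefficients. Nor do we obtain a common generalization of Theorems~\ref{A} and~\ref{B}; see Remark~\ref{open: R}.

\subsubsection*{Setting and conventions}
The letter $q$ stands for a power of $p$. Vectors are written in boldface, and $\one=(1,\ldots,1)$.
Inequalities, floors, ceilings, maxima, and minima of vectors are taken in each coordinate, and $\norm{\vv u}$ is the sum of the coordinates of a nonnegative vector $\vv u$.
We abbreviate $f_1^{b_1}\cdots f_r^{b_r}$ to $f^{\vv b}$. As in \cite{HTW2}, $\lpr{a}{d}\in\{1,\ldots,d\}$ is the least positive residue of $a$ modulo $d$.
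``General'' means ``in a dense Zariski-open set.''

\section{Frobenius powers and test ideals}

We collect the facts that we use from \cite{BMS08,HTW1,HTW2}.

The \emph{Frobenius root} $\ib^{[1/q]}$ of an ideal $\ib$ is the smallest ideal $\ic$ with $\ib\subseteq\ic^{[q]}$, and the \emph{test ideal} is $\tau(\ib^t)=\bigcup_q(\ib^{\lceil tq\rceil})^{[1/q]}$.
For $\ib\neq 0$, it is non-increasing and right-constant in $t$, and it changes only at a discrete set of \emph{$F$-jumping exponents}.
For a polynomial $f$, we have $\tau(f^{b/q})=\ideal{f^b}^{[1/q]}$ \cite[Lemma~2.1]{BMS09}.
Once $n$, $d$, and $p$ are fixed, the $F$-jumping exponents in $[0,1]$ of all nonzero polynomials of degree at most $d$ lie in a single finite set \cite[Proposition~3.8]{BMS08}.

On a polynomial ring over any field of characteristic $p$, let $\Lambda_q$ be the linear map that sends $x^{q\vv u-\one}$ to $x^{\vv u-\one}$ for each integral $\vv u>\vv 0$, and kills the other monomials.
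Write $h^{(q)}$ for the result of raising the coefficients of $h$ to the $q$-th power. Then
\begin{equation}\label{Lambda: e}
\Lambda_{qq'}=\Lambda_{q'}\circ\Lambda_q\qquad\text{and}\qquad\Lambda_q(g^qh)=g^{(q)}\Lambda_q(h).
\end{equation}
If $\kk$ is perfect and $\Phi_q(h)=\Lambda_q(h)^{(1/q)}$, then \cite[Proposition~2.5]{BMS08} gives
\begin{equation}\label{root: e}
\ideal{h}^{[1/q]}=\Phi_q(hR).
\end{equation}

Now let $\ia=\ideal{x^{\vv a_1},\ldots,x^{\vv a_m}}$, and let $A$ be the matrix with columns $\vv a_j$.
Call $\vv s\in\NN^m$ \emph{carry-free} if its coordinates add without carrying in base $p$.
For $k\in\NN$, the ideal $\ia^{[k]}$ is generated by the $x^{A\vv s}$ with $\vv s$ carry-free of norm $k$ \cite[Proposition~3.5]{HTW1}.
One sets $\ia^{[k/q]}=(\ia^{[k]})^{[1/q]}$, and reaches real parameters by approximation from above. All of these are monomial ideals.
For $\ia$ proper and $\vv u>\vv 0$ integral, put
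\[ \crit(\ia,\vv u)=\lim_{q\to\infty}\frac1q\max\{\norm{\vv s}:\vv s\text{ carry-free},\ A\vv s<q\vv u\}. \]
By \cite[Proposition~2.5]{HTW2},
\begin{equation}\label{membership: e}
x^{\vv u-\one}\in\ia^{[t]}\iff\crit(\ia,\vv u)>t.
\end{equation}

Finally, Howald's formula \cite{How} for the multiplier ideal in characteristic zero is
\begin{equation}\label{howald: e}
\J(\ia^t)=\ideal{x^{\vv u-\one}: A\vs<\vv u\text{ for some }\vs\in\RR_{\geq0}^m\text{ with }\norm{\vs}=t}.
\end{equation}
We use the same symbol for the ideal that these monomials generate in characteristic $p$, where it equals $\tau(\ia^t)$ \cite[Theorem~6.10]{HY}.

\section{An arbitrary monomial ideal}

\begin{setup}\label{monomial: S}
Let $\ia=\ideal{x^{\vv a_1},\ldots,x^{\vv a_m}}$ be a nonzero proper monomial ideal with exponent matrix $A$.
Let $M$ be the largest entry of $A$, and put $\Gamma=\{1,\ldots,M\}^n$. For integral $\vv u>\vv 0$, set
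\begin{align*}
\lambda(\vv u)&=\max\{\norm{\vs}:\vs\in\RR^m_{\geq0},\ A\vs\leq\vv u,\ \norm{\vs}\leq1\},\\
\mu(\vv u,q)&=\max\{\norm{\vv s}:\vv s\in\NN^m\text{ carry-free},\ A\vv s<q\vv u,\ \norm{\vv s}<q\},\\
c(\vv u)&=\lim_{q\to\infty}\mu(\vv u,q)/q=\min\{\crit(\ia,\vv u),1\}.
\end{align*}
Fix a positive integer $D$ such that, for each $\vv u\in\Gamma$, the maximum $\lambda(\vv u)$ is attained in $\frac1D\NN^m$.
Let $\Delta$ be the largest absolute value of a minor of the matrix obtained by adding a row of ones to $A$, and put $B=3m^2M^2\Delta D$.
\end{setup}

None of the three functions changes if $\vv u$ is replaced by $\min\{\vv u,M\one\}$, because the bound on the norm makes the $i$-th constraint redundant when $u_i\geq M$. It therefore suffices to study $\vv u\in\Gamma$.

\begin{remark}
One may take $D$ to be the least common multiple of the nonzero minors of $A$.
Indeed, maximize $\norm{\vs}$ without the constraint $\norm{\vs}\leq 1$. An optimal vertex lies in $\frac1D\NN^m$ by Cramer's rule. If its norm exceeds $1$, lower its coordinates in steps of $1/D$ until the norm is $1$.
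Smaller values often work: $D=d$ for $\im^d$, and $D=\operatorname{lcm}(d_1,\ldots,d_n)$ for a diagonal ideal, as in \cite{HTW2}.
\end{remark}

\subsection{Critical exponents}

Our goal is the following theorem.

\begin{theorem}\label{crit: T}
In Setup~\ref{monomial: S}, fix a class modulo $D$. For each $\vv u\in\Gamma$ there is an eventually periodic sequence $(\varepsilon_e)$ in $\frac1D\NN$ such that
\[ c(\vv u)=\lambda(\vv u)-\sum_{e\geq1}\frac{\varepsilon_e}{p^e} \]
for every prime $p>B$ in that class.
For these primes, each $\mu(\vv u,p^e)$ with $e\geq1$ is given by a fixed polynomial of degree $e$ in $p$, and for $\vv u,\vv u'\in\Gamma$, the sign of $c(\vv u)-c(\vv u')$ does not depend on $p$.
\end{theorem}

We prepare for the proof with two lemmas. For $\vv u,\vv v\in\Gamma$ and $p\geq M$, put
\[ w_p(\vv u,\vv v)=\max\{\norm{\vv s}:\vv s\in\NN^m,\ A\vv s\leq p\vv u-\vv v,\ \norm{\vv s}\leq p-1\}. \]
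The point $\vv s=\vv 0$ is feasible, so this is an integer between $0$ and $p-1$.

\begin{lemma}\label{paths: L}
If $p\geq M$ and $\vv u\in\Gamma$, then
\[ \mu(\vv u,p^e)=\max\sum_{i=1}^e w_p(\vv u_{i-1},\vv u_i)\,p^{e-i}, \]
where the maximum is over all sequences $\vv u=\vv u_0,\vv u_1,\ldots,\vv u_e$ in $\Gamma$.
\end{lemma}

\begin{proof}
The carry-free points of norm less than $p^e$ are the sums $\vv s=\sum_{i=1}^ep^{e-i}\vv s_i$ with $\vv s_i\in\NN^m$ and $\norm{\vv s_i}\leq p-1$.
Given a sequence in $\Gamma$, choose $\vv s_i$ attaining $w_p(\vv u_{i-1},\vv u_i)$. The constraints telescope to $A\vv s\leq p^e\vv u-\vv u_e<p^e\vv u$, which proves ``$\geq$.''

We prove ``$\leq$'' by induction, the case $e=0$ being trivial.
Let $\vv s=p^{e-1}\vv s_1+\vv s'$ attain $\mu(\vv u,p^e)$, where $\vv s'$ collects the remaining digits, and put $\vv v'=p\vv u-A\vv s_1$.
Then $\vv 0\leq A\vv s'<p^{e-1}\vv v'$, so $\vv v=\min\{\vv v',M\one\}$ lies in $\Gamma$.
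We have $\norm{\vv s_1}\leq w_p(\vv u,\vv v)$ and $\norm{\vv s'}\leq\mu(\vv v',p^{e-1})=\mu(\vv v,p^{e-1})$, and the induction hypothesis applies to $\vv v$.
\end{proof}

The second lemma uses the sensitivity theorem of Cook, Gerards, Schrijver, and Tardos (\cite{CGST}; combine \cite[Theorems~10.5 and~17.2]{Sch}), which we now state.
Let $W$ be an integer matrix with $m$ columns, all of whose minors have absolute value at most $\Delta$.
Suppose that a linear form is maximized on $\{\vv y\in\RR^m: W\vv y\leq\vv b\}$ at $\vv y_0$, and that it has a maximum on $\{\vv s\in\ZZ^m:W\vv s\leq\vv b'\}$.
Then the latter maximum is attained at a point $\vv s$ with $\norm{\vv s-\vv y_0}_\infty\leq m\Delta(\norm{\vv b-\vv b'}_\infty+1)$.

\begin{lemma}\label{deficit: L}
For $p>B$ and $\vv u,\vv v\in\Gamma$, the number $\delta_p(\vv u,\vv v)=p\lambda(\vv u)-w_p(\vv u,\vv v)$ depends on $p$ only through its class modulo $D$. Moreover,
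\[ 0<\lambda(\vv v)\leq\delta_p(\vv u,\vv v)<p/D. \]
\end{lemma}

\begin{proof}
We have $\lambda(\vv v)>0$ because $\vv v>\vv 0$.
If $\vv s$ attains $w_p(\vv u,\vv v)$ and $\vs'$ attains $\lambda(\vv v)$, then $(\vv s+\vs')/p$ is feasible for $\lambda(\vv u)$. Hence $\lambda(\vv v)\leq\delta_p(\vv u,\vv v)$.

Let $\vs\in\frac1D\NN^m$ attain $\lambda(\vv u)$. Then $p\vs$ maximizes $\norm{\vv y}$ subject to $\vv y\geq\vv 0$, $A\vv y\leq p\vv u$, and $\norm{\vv y}\leq p$.
These bounds differ by at most $M$ from those defining $w_p(\vv u,\vv v)$.
By the sensitivity theorem, $w_p(\vv u,\vv v)$ is attained at a point $p\vs+\vv z$ with $\norm{\vv z}_\infty\leq2m\Delta M$. In particular,
\[ \delta_p(\vv u,\vv v)=-(z_1+\cdots+z_m)\leq2m^2\Delta M<p/D. \]

Suppose that $p'>B$ and $p'\equiv p\bmod D$. Then $p'\vs+\vv z$ is integral, and we claim that it is feasible for $w_{p'}(\vv u,\vv v)$.
Each constraint, including nonnegativity, has the form $\ell(\vv s)\leq p'\beta-\gamma$. Here $\ell$ has integer coefficients of absolute value at most $M$, $\beta$ is an integer with $\ell(\vs)\leq\beta$, and $0\leq\gamma\leq M$.
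If $\ell(\vs)=\beta$, the constraint reads $\ell(\vv z)\leq-\gamma$, and it holds because it holds for $p$.
Otherwise $\beta-\ell(\vs)\geq1/D$, and
\[ \ell(\vv z)+\gamma\leq2m^2M^2\Delta+M\leq B/D<p'(\beta-\ell(\vs)). \]
This proves the claim. Thus $\delta_{p'}(\vv u,\vv v)\leq\delta_p(\vv u,\vv v)$, and equality follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit: T}]
Write $\delta$ for the common value of $\delta_p$ on the given class.
Give each pair $(\vv u,\vv v)\in\Gamma^2$ the label $(\lambda(\vv u),-\delta(\vv u,\vv v))$, and order the labels lexicographically.
The values of $\lambda$ are positive multiples of $1/D$, and $0<\delta<p/D$. So the integers $w_p=p\lambda-\delta$ lie in $[1,p-1]$, and they compare exactly as their labels do.

Each infinite sequence in $\Gamma$ yields a sequence of labels, one for each pair of consecutive terms.
As $\Gamma$ is finite, K\H{o}nig's lemma shows that among the label sequences of sequences starting at $\vv u$, there is a lexicographically largest one, $\omega(\vv u)$.
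Let $\phi(\vv u)$ be the second term of some sequence realizing it. By maximality, deleting the first label of $\omega(\vv u)$ leaves $\omega(\phi(\vv u))$.
Hence the eventually periodic sequence $\vv u_e=\phi^e(\vv u)$ realizes $\omega(\vv u)$. These choices do not involve $p$.

Base $p$ expansions are ordered lexicographically, so this sequence attains the maximum in Lemma~\ref{paths: L} for every $e$. That is,
\[ \mu(\vv u,p^e)=\sum_{i=1}^e\big(p\lambda(\vv u_{i-1})-\delta(\vv u_{i-1},\vv u_i)\big)p^{e-i}. \]
Dividing by $p^e$ and taking the limit gives the asserted formula, with
\[ \varepsilon_e=\delta(\vv u_{e-1},\vv u_e)-\lambda(\vv u_e). \]
This number lies in $\frac1D\NN$ by Lemma~\ref{deficit: L}.
Finally, the digits $w_p(\vv u_{e-1},\vv u_e)$ are nonzero, so they form the unique nonterminating expansion of $c(\vv u)$. Therefore $c(\vv u)$ and $c(\vv u')$ compare as $\omega(\vv u)$ and $\omega(\vv u')$ do.
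\end{proof}

\subsection{Frobenius powers}

\begin{theorem}\label{powers: T}
In Setup~\ref{monomial: S}, the critical exponents of $\ia$ in $(0,1)$ are the numbers $c(\vv u)<1$ with $\vv u\in\Gamma$, and
\[ \ia^{[t]}=\ideal{x^{\vv v-\one}:\vv v\in\Gamma,\ c(\vv v)>t}\qquad(0\leq t<1). \]
For $p>B$, whether $c(\vv u)<1$ depends only on $\vv u$ and the class of $p$ modulo $D$, and when it does hold, so do the monomials in $\ia^{[c(\vv u)]}$.
If $p\equiv1\bmod D$, with no condition on its size, then $\ia^{[t]}=\J(\ia^t)$ for all $0\leq t<1$.
\end{theorem}

\begin{proof}
The first sentence follows from \eqref{membership: e} and the equality $c(\vv u)=c(\min\{\vv u,M\one\})$.
The second then follows from Theorem~\ref{crit: T}; note that $c(\vv u)=1$ exactly when $\lambda(\vv u)=1$ and every $\varepsilon_e$ vanishes.

Let $p\equiv1\bmod D$, and let $\vs\in\frac1D\NN^m$ attain $\lambda(\vv u)$.
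As in \cite[Example~4.2]{MTW}, the point $(q-1)\vs$ is carry-free, since its digit vectors all equal $(p-1)\vs$. So $(q-1)\lambda(\vv u)\leq\mu(\vv u,q)\leq q\lambda(\vv u)$, and $c(\vv u)=\lambda(\vv u)$.
By \eqref{howald: e}, for $t<1$ we have $x^{\vv u-\one}\in\J(\ia^t)$ if and only if $\lambda(\vv u)>t$.
\end{proof}

\subsection{Examples}

\begin{example}\label{infinite: E}
Let $\ia=\ideal{x^5,y^4,x^3y^2}$ and $p\equiv19\bmod20$; compare \cite[Section~4]{MTW}.
If $\vv s\in\NN^3$ and $\vv v=p\one-A\vv s>\vv 0$, then
\[ 9\leq4v_1+5v_2=9p-20\norm{\vv s}-2s_3. \]
Thus $\norm{\vv s}\leq(9p-11)/20$, and equality forces $s_3=1$ and $\vv v=\one$. Equality holds for $\vv s=(\frac{p-4}5,\frac{p-3}4,1)$.
The constant sequence is therefore optimal in Lemma~\ref{paths: L}, and
\[ \crit(\ia,\one)=\frac{9p-11}{20(p-1)}=\frac9{20}-\sum_{e\geq1}\frac1{10p^e}. \]
\end{example}

\begin{example}\label{polynomials: E}
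By \cite[Theorem~5.16]{HTW1}, the $F$-pure threshold at the origin of a general $\overline{\FF}_p$-linear combination of the $x^{\vv a_j}$ is $c(\one)$. For any support, then, it is a rational function of $p>B$ on each class modulo $D$.

If the $\vv a_j$ are affinely independent and $f$ is any linear combination of the $x^{\vv a_j}$ with nonzero rational coefficients, then \cite[Lemma~3.3]{Shi} gives $\tau(f_p^t)=\ia^{[t]}$ for all $t<1$ and all large $p$, where $f_p$ is the reduction of $f$.
In this case, Theorem~\ref{A} describes all test ideals and $F$-jumping exponents of $f_p$, in every congruence class.
\end{example}

\section{A general homogeneous polynomial}

In this section, $\kk$ is perfect and $n\geq2$. For $k\in\ZZ$, put $\chi(k)=\dim R_{k-n}$. Thus $\chi(k)=\binom{k-1}{n-1}$ for $k\geq1$, and $\chi(k)=0$ for $k<n$.
Our open sets are defined over $\FF_p$ and do not depend on $\kk$.

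\subsection{Frobenius roots}

It costs nothing to work with several forms at once.

\begin{theorem}\label{rank: T}
Fix $q=p^s$, an integer $k\geq n$, positive integers $d_1,\ldots,d_r$, and $\vv b\in\NN^r$ with $\vv b<q\one$. Set
\[ k_e=kp^e-\sum_{j=1}^r d_j\down{p^eb_j/q}\qquad(0\leq e\leq s). \]
If $f_1,\ldots,f_r\in R$ are forms of degrees $d_1,\ldots,d_r$, then
\[ \dim_\kk\big(\ideal{f^{\vv b}}^{[1/q]}\big)_{k-n}\leq\min_{0\leq e\leq s}\chi(k_e), \]
and equality holds on a dense open set of tuples $(f_1,\ldots,f_r)$.
\end{theorem}

We first prove a statement in one variable, which amounts to the case $n=2$.

\begin{setup}\label{binary: S}
Let $K=\FF_p(z_1,\ldots,z_N)$, where the $z_i$ are indeterminates. Put $g_i=y-z_i\in K[y]$, and let $\partial_i=\partial/\partial z_i$ act on $K[y]$ through the coefficients.
For $k\in\ZZ$, let $V_k\subseteq K[y]$ be the space of polynomials of degree at most $k-2$. Note that $\Lambda_p$ maps $V_{kp}$ onto $V_k$, commutes with each $\partial_i$, and kills all derivatives with respect to $y$.
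\end{setup}

\begin{lemma}\label{transversal: L}
Let $\vv b\in\NN^N$ with $\vv b<p\one$, put $l=kp-\norm{\vv b}$, and define $T\colon V_l\to V_k$ by $T(h)=\Lambda_p(g^{\vv b}h)$.
If a subspace $I\subseteq V_k$ is stable under every $\partial_i$, then the induced map $V_l\to V_k/I$ is injective or surjective.
\end{lemma}

\begin{proof}
Suppose it is neither. Then there are a nonzero $h\in V_l$ with $T(h)\in I$, and a nonzero linear form $\omega$ on $V_k$ that kills $I+T(V_l)$. In particular, $l\geq2$.
The linear form $\xi=\omega\circ\Lambda_p$ on $V_{kp}$ is nonzero and kills $g^{\vv b}V_l$.
Choose a minimal $\vv a\in\NN^N$ with $\vv a\leq\vv b$ such that $\xi$ kills $g^{\vv a}V_{l'}$, where $l'=kp-\norm{\vv a}$.
Since $\xi\neq0$, the set $Z=\{i:a_i>0\}$ is nonempty.

For $i\in Z$, put $c_i=\xi(g^{\vv a}/g_i)$. If $P\in K[y]$ has degree less than $l'$, then $(P-P(z_i))/g_i\in V_{l'}$, and so
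\begin{equation}\label{evaluate: e}
\xi(Pg^{\vv a}/g_i)=P(z_i)\,c_i.
\end{equation}
Thus $c_i\neq0$, by the minimality of $\vv a$.
The $y$-derivative of $Pg^{\vv a}$ lies in $V_{kp}$ and is killed by $\xi$. As $dP/dy\in V_{l'}$, the product rule and \eqref{evaluate: e} give
\[ \sum_{i\in Z}a_ic_iP(z_i)=0\qquad\text{whenever }\deg P<l'. \]
Each $a_ic_i$ is nonzero, because $0<a_i<p$. By Lagrange interpolation, $Z$ must have more than $l'=l+\norm{\vv b-\vv a}$ elements.
Hence more than $l$ indices $i\in Z$ satisfy $a_i=b_i$.

Fix such an index. Since $I$ is stable under $\partial_i$, it contains
\[ \partial_iT(h)=T(\partial_ih)-b_i\Lambda_p(hg^{\vv b}/g_i). \]
Applying $\omega$, we find that $\xi(hg^{\vv b}/g_i)=0$.
By \eqref{evaluate: e}, the polynomial $P=hg^{\vv b-\vv a}$ vanishes at $z_i$. The factor $g^{\vv b-\vv a}$ does not, so $h(z_i)=0$.
Thus $h$ has more than $l$ roots, although it is nonzero of degree at most $l-2$. This is a contradiction.
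\end{proof}

\begin{corollary}\label{binary: C}
Let $q=p^s$ and $\vv b\in\NN^N$ with $\vv b<q\one$, and put $k_e=kp^e-\norm{\down{p^e\vv b/q}}$.
The map $L\colon V_{k_s}\to V_k$ given by $L(h)=\Lambda_q(g^{\vv b}h)$ has rank $\min_{0\leq e\leq s}\dim V_{k_e}$.
\end{corollary}

\begin{proof}
We induct on $s$. If $s=0$, then $L$ is the identity.
Otherwise, write $\vv b=p\vv b'+\vv b''$ with $\vv 0\leq\vv b''<p\one$. By \eqref{Lambda: e}, $L$ is the composite
\[ V_{k_s}\xrightarrow{\ T\ }V_{k_{s-1}}\xrightarrow{\ L'\ }V_k, \]
where $T(h)=\Lambda_p(g^{\vv b''}h)$ and $L'(h)=\Lambda_{q/p}\big((g^{\vv b'})^{(p)}h\big)$.
In the monomial bases, the entries of $L'$ are the $p$-th powers of the entries of the map attached to $q/p$ and $\vv b'$.
So $\rank L'=\min_{e<s}\dim V_{k_e}$, by induction.
These entries are also killed by every $\partial_i$, so $\ker L'$ is stable under every $\partial_i$.
Lemma~\ref{transversal: L} now gives $\rank L=\min\{\dim V_{k_s},\rank L'\}$.
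\end{proof}

To increase the number of variables, we specialize to hyperplanes dual to points of a rational normal curve.
That such arrangements give rise to exterior powers of the cohomology of curves is an idea going back to Terasoma \cite{Ter}.

\begin{proof}[Proof of Theorem~\ref{rank: T}]
By \eqref{root: e}, the dimension in question is the rank of
\[ L_f\colon R_{k_s-n}\to R_{k-n},\qquad h\mapsto\Lambda_q(f^{\vv b}h). \]
Given $0\leq e\leq s$, put $q'=q/p^e$ and write $\vv b=q'\vv b'+\vv b''$ with $\vv 0\leq\vv b''<q'\one$. By \eqref{Lambda: e},
\[ L_f(h)=\Lambda_{p^e}\big((f^{\vv b'})^{(q')}\Lambda_{q'}(f^{\vv b''}h)\big), \]
so $L_f$ factors through $R_{k_e-n}$. This proves the inequality.

The entries of $L_f$ are polynomials over $\FF_p$ in the coefficients of the $f_j$.
It therefore suffices to find one tuple, over any field of characteristic $p$, for which $\rank L_f$ reaches the bound.
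Taking each $f_j$ to be a product of linear forms, we may assume that every $d_j$ is $1$; this does not change the $k_e$.
We work over the field $K$ of Setup~\ref{binary: S}, with $N=r$, and for the rest of the proof $R=K[x_1,\ldots,x_n]$.

Let $e_1,\ldots,e_{n-1}$ be the elementary symmetric polynomials in $y_1,\ldots,y_{n-1}$. Their Jacobian determinant $J$ is the Vandermonde determinant, up to sign.
Let $f_j$ be the linear form with
\[ f_j(e_1,\ldots,e_{n-1},1)=(y_1-z_j)\cdots(y_{n-1}-z_j), \]
and for a form $h\in R$, put $\psi(h)=J\cdot h(e_1,\ldots,e_{n-1},1)$. We need two properties of $\psi$.

First, for every $l\in\ZZ$, the map $\psi$ identifies $R_{l-n}$ with $\bigwedge^{n-1}V_l$, where $h_1\wedge\cdots\wedge h_{n-1}$ is regarded as the polynomial $\det(h_i(y_j))$.
Both spaces vanish if $l<n$. If $l\geq n$, substituting the $e_i$ identifies $R_{l-n}$ with the symmetric polynomials of degree at most $l-n$ in each variable.
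In any characteristic, these have a basis of Schur polynomials. Multiplication by $J$ takes this basis, up to sign, to the polynomials $\det(y_j^{a_i})$ with $0\leq a_1<\cdots<a_{n-1}\leq l-2$.

Second, $\psi\circ\Lambda_q=\Lambda_q\circ\psi$ on $R_{kq-n}$.
In this degree, setting $x_n=1$ commutes with $\Lambda_q$: if $n-1$ exponents of a monomial are congruent to $-1$ modulo $q$, then so is the last.
By linearity, it remains to check the identity on polynomials in $x_1,\ldots,x_{n-1}$ over $\FF_p$.
For these, $h\,dx\mapsto\Lambda_p(h)\,dx$ is the Cartier operator on forms of top degree, and $\psi$ is the pullback of such forms along $y\mapsto(e_1,\ldots,e_{n-1})$.
The Cartier operator commutes with pullback along morphisms of smooth $\FF_p$-schemes, as follows from its characterization in \cite[Theorem~7.2]{Katz}.

Let $L$ be the map of Corollary~\ref{binary: C}. If $h\in R_{k_s-n}$ and $\psi(h)=\det(h_i(y_j))$, then
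\[ \psi(L_f(h))=\Lambda_q\Big(\det\big((g^{\vv b}h_i)(y_j)\big)\Big)=\det\big(L(h_i)(y_j)\big), \]
because $\Lambda_q$ acts on each $y_j$ separately. Thus $L_f$ is identified with $\bigwedge^{n-1}L$, and
\[ \rank L_f=\binom{\rank L}{n-1}=\min_{0\leq e\leq s}\binom{\dim V_{k_e}}{n-1}=\min_{0\leq e\leq s}\chi(k_e).\qedhere \]
\end{proof}

\subsection{Test ideals}

Fix a degree $d\geq1$. For $n\leq k<d$ and $e\geq0$, put
\[ \rho_e(k)=\lpr{kp^e}{d}\qquad\text{and}\qquad t_e(k)=\frac kd-\frac{\rho_e(k)}{dp^e}. \]
Thus $t_e(k)$ is the largest multiple of $1/p^e$ less than $k/d$. These numbers start at $t_0(k)=0$, never decrease, and converge to $k/d$.

\begin{theorem}\label{hilbert: T}
There is a dense open set $U$ of forms of degree $d$ such that, for all $f\in U(\kk)$, all $0\leq t<1$, and all $k\geq n$,
\[
\dim_\kk\tau(f^t)_{k-n}=
\begin{cases}
\chi(k)&\text{if }k\geq d,\\
\min\{\chi(\rho_e(k)):t_e(k)\leq t\}&\text{if }k<d\text{ and }t<k/d,\\
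0&\text{if }k<d\text{ and }t\geq k/d.
\end{cases}
\]
\end{theorem}

\begin{proof}
Denote the right-hand side by $H_k(t)$. It is a right-continuous step function of $t$, with finitely many steps.

Suppose first that $t=b/p^s$, and put $k_e=kp^e-d\down{tp^e}$ for all $e\geq0$. We claim that $H_k(t)=\min_{0\leq e\leq s}\chi(k_e)$.
For $e\geq s$ we have $k_e=p^{e-s}k_s$, so the minimum may be taken over all $e\geq0$.
If $k\geq d$, then $k_e\geq kp^e-d(p^e-1)\geq k=k_0$. If $t\geq k/d$, then $k_s\leq0$.
In the remaining case, $k_e$ is positive and congruent to $\rho_e(k)$ modulo $d$.
It equals $\rho_e(k)$ exactly when $\down{tp^e}\geq p^et_e(k)$, that is, when $t\geq t_e(k)$. Otherwise $k_e>d>k_0$, and $\chi(k_e)$ does not affect the minimum. This proves the claim.

Choose a finite set $\Sigma\subseteq[0,1]$ that contains $0$ and $1$, the discontinuities of all the $H_k$, and the $F$-jumping exponents in $[0,1]$ of all nonzero forms of degree $d$.
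Between each two consecutive elements of $\Sigma$, choose a number $b/p^s$.
Let $U$ be the set of nonzero forms for which equality holds in Theorem~\ref{rank: T}, with $r=1$, at these finitely many parameters and for $n\leq k\leq\max\{n,d\}$. It is dense and open.

Let $f\in U(\kk)$. Both $\tau(f^t)$ and $H_k(t)$ are constant on each interval $[t',t'')$ between consecutive elements of $\Sigma$. So the formula holds for all $t<1$ when $k\leq\max\{n,d\}$.
For $k=\max\{n,d\}$ it says that the ideal $\tau(f^t)$ contains $R_{k-n}$, and this implies the formula for all larger $k$.
\end{proof}

Call $e\geq1$ a \emph{drop} for $k$ if $\rho_e(k)<\rho_i(k)$ and $n\leq\rho_i(k)$ for all $0\leq i<e$.

\begin{corollary}\label{jumps: C}
The $F$-jumping exponents in $(0,1)$ of a form $f\in U(\kk)$ are the following numbers, for $n\leq k<d$\textup:
\begin{enumerate}
\item $t_e(k)$, for each drop $e$ for $k$\textup;
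\item $k/d$, if $\rho_e(k)\geq n$ for all $e$.
\end{enumerate}
Moreover, $\tau(f^t)=(\im^d)^{[t]}$ for all $t<1$ if and only if there is no $k$ having a drop $e$ with $\rho_e(k)\geq n$.
\end{corollary}

\begin{proof}
The ideals $\tau(f^t)$ are homogeneous and nested, so they change exactly when some $H_k$ does.
The function $\chi$ vanishes below $n$, and is strictly increasing from $n-1$ on. Hence $\min_{i\leq e}\chi(\rho_i(k))$ is smaller than $\min_{i<e}\chi(\rho_i(k))$ exactly when $e$ is a drop, and in that case $t_e(k)>t_{e-1}(k)$.
This gives the discontinuities of $H_k$ below $k/d$. There is one at $k/d$ exactly when no $\chi(\rho_e(k))$ vanishes.

By \cite[Theorem~3.6]{HTW2} and \eqref{membership: e}, the part of $(\im^d)^{[t]}$ of degree $k-n$ is $R_{k-n}$ when $H_k(t)>0$, and is zero otherwise; for $k\geq d$, use \cite[Proposition~3.3]{HTW2}.
So the two families agree if and only if no $H_k$ takes a value strictly between $0$ and $\chi(k)$. This is the stated condition.
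\end{proof}

\begin{remark}\label{bouw: R}
Consider the cyclic cover of the projective line given by $w^m=\prod_{i=1}^N(y-z_i)^{a_i}$ over $\overline K$, where $p\nmid m$ and $m\mid\sum a_i$.
For each $j$ modulo $m$, let $\theta_i$ be the fractional part of $ja_i/m$. The corresponding eigenspace of regular differentials consists of the $h\,dy/g^{\vt}$ with $h\in V_{\norm{\vt}}\otimes\overline K$.
If $q=p^s\equiv1\bmod m$, the $s$-th power of the Cartier operator acts on it by $h\mapsto\Phi_q(g^{(q-1)\vt}h)$.
In Corollary~\ref{binary: C}, with $k=\norm{\vt}$ and $\vv b=(q-1)\vt$, we have $k_e=\norm{p^e\vt-\down{p^e\vt}}$.
So the stable rank on each eigenspace is the least dimension of an eigenspace in its Frobenius orbit, for every $p\nmid m$.
This is the upper bound of Bouw, who showed that it is attained for $p\geq m(N-3)$ \cite[Theorem~6.1]{Bouw} and in some other cases.
\end{remark}

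\subsection{Examples}

We revisit the two examples of \cite[Section~3.3]{HTW2}. In both, $f$ is a general form of degree $7$ in three variables over an algebraically closed field.

\begin{example}
Let $p\equiv6\bmod7$. For $k=3,4,5,6$, the sequence $\rho_e(k)$ alternates between $k$ and $7-k$. Hence, for some nonzero linear form $\ell$,
\[
\tau(f^t)=
\begin{cases}
R&\text{if }t\in\big[0,\frac37\big),\\
\im&\text{if }t\in\big[\frac37,\frac47-\frac3{7p}\big),\\
\ideal{\ell}+\im^2&\text{if }t\in\big[\frac47-\frac3{7p},\frac47\big),\\
\im^2&\text{if }t\in\big[\frac47,\frac57-\frac2{7p}\big),\\
\im^3&\text{if }t\in\big[\frac57-\frac2{7p},\frac67-\frac1{7p}\big),\\
\im^4&\text{if }t\in\big[\frac67-\frac1{7p},1\big).
\end{cases}
\]
The third ideal is not a Frobenius power of $\im^7$.
\end{example}

\begin{example}
Let $p\equiv5\bmod7$ and $p>7$. The sequence $\rho_e(5)$ begins $5,4,6,2$, so its drops are $1$ and $3$.
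The $F$-jumping exponents of $f$ in $(0,1)$ are the four critical exponents of $\im^7$ and the number $\frac57-\frac4{7p}$. At the latter, the test ideal is generated by $\im^3$ and three linearly independent quadrics.
\end{example}

\section{General polynomials with prescribed supports}

We now allow arbitrary supports, and restrict the class of $p$ instead.

\begin{setup}\label{supports: S}
Fix finite nonempty sets $S_1,\ldots,S_r\subseteq\NN^n$, whose sizes add up to $m$.
Let $A$ be the $n\times m$ matrix whose columns list $S_1,\ldots,S_r$ in turn. Let $E$ be the $r\times m$ matrix whose $j$-th row has ones in the columns of $S_j$ and zeros elsewhere.
In this section, $D$ is the least common multiple of the nonzero minors of the matrix obtained by stacking $A$ on $E$.

A coefficient vector $\alpha$ of length $m$ determines polynomials $f_j$ supported in $S_j$, and an ideal $\ib=\ideal{f_1,\ldots,f_r}$.
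For $t\geq0$, let $\ic(t)$ be the ideal generated by the products $f^{\vk}x^{\vv u-\one}$, with $\vk\in\NN^r$ and $\vv u\in\NN^n$, for which some $\vs\in\RR^m_{\geq0}$ satisfies
\begin{equation}\label{generator: e}
A\vs<\vv u,\qquad E\vs<\one,\qquad\norm{\vk}+\norm{\vs}=t.
\end{equation}
\end{setup}

\subsection{Test ideals}

\begin{theorem}\label{lower bound: T}
If $p\equiv1\bmod D^2$, there is a dense open set $U_p\subseteq\mathbb A^m_{\FF_p}$ such that $\ic(t)\subseteq\tau(\ib^t)$ for all $t\geq0$, whenever $\kk$ is perfect and $\alpha\in U_p(\kk)$.
\end{theorem}

The proof depends on the next lemma. Fix $p\equiv1\bmod D^2$ and $\ve\in\frac1D\NN^r$ with $\ve\leq\one$.
For integral $\vv u>\vv 0$, consider the polytope
\[ \Pi(\vv u)=\{(\vs,\vv w)\in\RR^m_{\geq0}\times[0,1]^n:E\vs=\ve,\ A\vs+\vv w=\vv u\}\subseteq[0,1]^{m+n}. \]
Let $\Omega$ be the finite set of those $\vv u$ for which it is nonempty.
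Regarding the coordinates of $\alpha$ as indeterminates, let $G_{\vv u,\vv v}\in\FF_p[\alpha]$ be the coefficient of $x^{p\vv u-\vv v}$ in
\[ G=f^{(p-1)\ve}\prod_{i=1}^n(1+x_i)^{p-1}. \]

\begin{lemma}\label{determinant: L}
If $\vv v\in\Omega$, $\vv u>\vv 0$, and $G_{\vv u,\vv v}\neq0$, then $\vv u\in\Omega$. Moreover, the polynomial $\det(G_{\vv u,\vv v})_{\vv u,\vv v\in\Omega}$ is nonzero.
\end{lemma}

\begin{proof}
Let $Y(\vv u,\vv v)$ be the set of $\vv y=(\vv s,\vv j)\in\{0,\ldots,p-1\}^{m+n}$ with $E\vv s=(p-1)\ve$ and $A\vv s+\vv j=p\vv u-\vv v$.
The monomials of $G_{\vv u,\vv v}$ are exactly the $\alpha^{\vv s}$ with $(\vv s,\vv j)\in Y(\vv u,\vv v)$. Indeed, $\vv s$ determines $\vv j$, and the multinomial coefficients that occur have top entry less than $p$.
Directly from the definitions,
\begin{equation}\label{average: e}
\vv y\in Y(\vv u,\vv v)\text{ and }\vv y'\in\Pi(\vv v)\quad\Longrightarrow\quad(\vv y+\vv y')/p\in\Pi(\vv u).
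\end{equation}
This proves the first assertion.

Choose $\vv c\in\RR^m$ with $\QQ$-linearly independent coordinates, and assign weights $\wt(\vs,\vv w)=\vv c\cdot\vs$ and $\wt(\alpha^{\vv s})=\vv c\cdot\vv s$.
For $\vv u\in\Omega$, the vertices of $\Pi(\vv u)$ are rational and have distinct components $\vs$. So the weight has a unique minimizer $\vv y_{\vv u}$ on $\Pi(\vv u)$, and it is a vertex.
At a vertex, the nonzero coordinates of $\vs$ solve a nonsingular square system, whose matrix is a submatrix of $A$ stacked on $E$, and whose right-hand side has entries in $\frac1D\ZZ$.
By Cramer's rule, $D^2\vv y_{\vv u}$ is integral. Hence $(p-1)\vv y_{\vv u}\in Y(\vv u,\vv u)$.

Let $\vv u,\vv v\in\Omega$ and $\vv y\in Y(\vv u,\vv v)$. By \eqref{average: e},
\begin{equation}\label{weight: e}
\wt(\vv y)\geq p\wt(\vv y_{\vv u})-\wt(\vv y_{\vv v}),
\end{equation}
with equality only if $\vv y=p\vv y_{\vv u}-\vv y_{\vv v}$.
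Suppose that equality holds. Then $\vv y_{\vv u}-\vv y_{\vv v}=\vv y-(p-1)\vv y_{\vv u}$ is integral. So in any coordinate where $\vv y_{\vv u}$ and $\vv y_{\vv v}$ differ, one is $0$ and the other is $1$.
That coordinate of $\vv y$ would be $p$ or $-1$, which is impossible. Thus $\vv y_{\vv u}=\vv y_{\vv v}$, whence $\vv u=\vv v$ and $\vv y=(p-1)\vv y_{\vv u}$.

Now expand the determinant completely, and sum \eqref{weight: e} along each permutation of $\Omega$.
Every term has weight at least $(p-1)\sum_{\vv u\in\Omega}\wt(\vv y_{\vv u})$, and exactly one term, which comes from the diagonal, has this weight. That term cannot cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower bound: T}]
There are finitely many choices of $\ve$. Let $U_p$ be the locus where the coordinates of $\alpha$ and all the determinants of Lemma~\ref{determinant: L} are nonzero, and let $\alpha\in U_p(\kk)$.

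Fix $\ve$, and let $W$ be the $\kk$-span of the $x^{\vv u-\one}$ with $\vv u\in\Omega$. Since
\[ \Phi_p(Gx^{\vv v-\one})=\sum_{\vv u>\vv 0}G_{\vv u,\vv v}(\alpha)^{1/p}x^{\vv u-\one}, \]
the lemma shows that $h\mapsto\Phi_p(Gh)$ maps $W$ bijectively onto itself.
Iterating this map and using \eqref{root: e}, we obtain, for every $q$,
\begin{equation}\label{stable: e}
W=\Phi_q\big(G^{(q-1)/(p-1)}W\big)\subseteq\ideal{f^{(q-1)\ve}}^{[1/q]}.
\end{equation}

Now let $\vk$, $\vv u$, and $\vs$ satisfy \eqref{generator: e}.
Maximize $\norm{\vs'}$ subject to $\vs'\geq\vv 0$, $A\vs'\leq\vv u$, and $E\vs'\leq\one$. The maximum is attained at a vertex $\vs'\in\frac1D\NN^m$, and $\norm{\vs'}>\norm{\vs}$, because the inequalities in \eqref{generator: e} are strict.
Take $\ve=E\vs'$, so that $\norm{\ve}=\norm{\vs'}$.
The point $\vv u'=\max\{\one,\lceil A\vs'\rceil\}$ lies in the corresponding set $\Omega$, and $\vv u'\leq\vv u$. By \eqref{stable: e},
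\[ f^{\vk}x^{\vv u-\one}\in\ideal{f^{q\vk+(q-1)\ve}}^{[1/q]}\subseteq\tau\big(\ib^{\norm{\vk}+(1-1/q)\norm{\vs'}}\big). \]
For large $q$, the last exponent exceeds $t$. Hence $f^{\vk}x^{\vv u-\one}\in\tau(\ib^t)$.
\end{proof}

\begin{corollary}\label{principal: C}
Suppose that $r=1$, and let $\ia=\ideal{x^{\vv a}:\vv a\in S_1}$. If $p\equiv1\bmod D^2$, $\kk$ is perfect, and $\alpha\in U_p(\kk)$, then $\tau(f_1^t)=\J(\ia^t)$ for all $0\leq t<1$.
\end{corollary}

\begin{proof}
For $t<1$, we have $\J(\ia^t)=\ic(t)\subseteq\tau(f_1^t)\subseteq\tau(\ia^t)=\J(\ia^t)$.
\end{proof}

\begin{remark}
Suppose that $S_1$ is affinely independent. Over $\overline{\FF}_p$, any two polynomials with support $S_1$ then differ by a rescaling of the variables and a scalar factor. These operations preserve monomial ideals, so Corollary~\ref{principal: C} holds for all nonzero coefficients.
This recovers the equality $\tau(f_p^t)=\J(\ia^t)$ of \cite[Theorem~1.1]{Shi}, possibly with a different modulus.
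\end{remark}

\subsection{Reduction to prime characteristic}

Let $\ib\subseteq\CC[x_1,\ldots,x_n]$ be a nonzero ideal with $r$ generators.
Choose a finitely generated $\ZZ$-algebra $T\subseteq\CC$ over which the generators and the multiplier ideals of $\ib$ are defined, as in \cite{MS}. A subscript $z$ denotes reduction at a closed point $z\in\Spec T$.
We use three known results.
\begin{enumerate}
\item For $z$ in a dense open set, $\tau(\ib_z^t)\subseteq\J(\ib^t)_z$ for all $t\geq0$; see \cite{HY} and \cite[Section~4]{MS}.
\item For $t\geq\max\{n,r\}$, Skoda's Theorem gives $\J(\ib^t)=\ib\,\J(\ib^{t-1})$ and $\tau(\ib_z^t)=\ib_z\,\tau(\ib_z^{t-1})$; see \cite[Section~9.6]{Laz} and \cite[Proposition~2.25]{BMS08}.
\item If $\ib=\ideal{f_1,\ldots,f_r}$, then $\J(\ib^t)=\sum\J(f_1^{t_1}\cdots f_r^{t_r})$, summed over all nonnegative $t_j$ with $t_1+\cdots+t_r=t$; see \cite{Tak,JM}.
\end{enumerate}

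\begin{theorem}\label{MS: T}
In Setup~\ref{supports: S}, suppose that the coordinates of $\alpha\in\CC^m$ are algebraically independent over $\QQ$.
Then the closed points $z$ such that $\tau(\ib_z^t)=\J(\ib^t)_z$ for all $t\geq0$ are dense in $\Spec T$. There are such points over every sufficiently large prime $p\equiv1\bmod D^2$.
\end{theorem}

\begin{proof}
We first show that $\J(\ib^t)\subseteq\ic(t)$ over $\CC$. Let $\ia_j$ be the term ideal of $f_j$, and write $(t_1,\ldots,t_r)=\vk+\vt$, with $\vk\in\NN^r$ and $\vv 0\leq\vt<\one$. Then
\[ \J(f_1^{t_1}\cdots f_r^{t_r})=f^{\vk}\J(f_1^{\theta_1}\cdots f_r^{\theta_r})\subseteq f^{\vk}\J(\ia_1^{\theta_1}\cdots\ia_r^{\theta_r}). \]
The last multiplier ideal is generated by the $x^{\vv u-\one}$ such that $A\vs<\vv u$ for some $\vs\geq\vv 0$ with $E\vs=\vt$.
For rational $\vt$ this is \eqref{howald: e}, applied to a product of powers of the $\ia_j$, and the real case follows by increasing $\vt$ slightly.
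By (3), $\J(\ib^t)\subseteq\ic(t)$.

By (2), we need only consider $t\leq\max\{n,r\}$. In this range there are finitely many ideals $\J(\ib^t)$. There are also finitely many ideals $\ic(t)$, since $\vk$ and the minimal points $\vv u$ in \eqref{generator: e} are bounded.
Let $V\subseteq\Spec T$ be any nonempty open set. After shrinking it, and using (1), we may assume that
\[ \tau(\ib_z^t)\subseteq\J(\ib^t)_z\subseteq\ic(t)_z \]
for all closed points $z\in V$ and all $t$ in this range.

By algebraic independence, the map $V\to\mathbb A^m_\ZZ$ given by $\alpha$ is dominant. By Chevalley's theorem, its image contains a nonempty open set, and this set meets $\mathbb A^m_{\FF_p}$ for all large $p$.
If also $p\equiv1\bmod D^2$, then it meets $U_p$, and Dirichlet's theorem provides such primes.
The preimage of $U_p$ in $V$ is then nonempty and locally closed, so it contains a closed point $z$.
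The residue field of $z$ is finite, hence perfect. Theorem~\ref{lower bound: T} gives $\ic(t)_z\subseteq\tau(\ib_z^t)$, so both inclusions above are equalities.
\end{proof}

\begin{remark}\label{open: R}
It is natural to expect that, for every support, \emph{all} $F$-jumping exponents of a general polynomial over $\overline{\FF}_p$ are rational functions of $p$ on congruence classes, once $p$ is large.
We have shown this for the $F$-pure threshold at the origin and for affinely independent supports (Example~\ref{polynomials: E}), for the set of all monomials of a given degree (Corollary~\ref{jumps: C}), and for the class of $1$ (Corollary~\ref{principal: C}).
We have not proved it in general. As Section~4 shows, the Frobenius powers of the term ideal do not detect all of these exponents.
\end{remark}

{\small
\begin{thebibliography}{FMMS20}

\bibitem[AS16]{AS} A.~Adolphson and S.~Sperber, \emph{$A$-hypergeometric series and the Hasse--Witt matrix of a hypersurface}, Finite Fields Appl. \textbf{41} (2016), 55--63.

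\bibitem[BMS08]{BMS08} M.~Blickle, M.~Musta\c{t}\u{a}, and K.~E. Smith, \emph{Discreteness and rationality of $F$-thresholds}, Michigan Math. J. \textbf{57} (2008), 43--61.

\bibitem[BMS09]{BMS09} M.~Blickle, M.~Musta\c{t}\u{a}, and K.~E. Smith, \emph{$F$-thresholds of hypersurfaces}, Trans. Amer. Math. Soc. \textbf{361} (2009), 6549--6565.

\bibitem[Bou01]{Bouw} I.~I. Bouw, \emph{The $p$-rank of ramified covers of curves}, Compositio Math. \textbf{126} (2001), 295--322.

\bibitem[BuMS06]{BuMS} N.~Budur, M.~Musta\c{t}\u{a}, and M.~Saito, \emph{Roots of Bernstein--Sato polynomials for monomial ideals: a positive characteristic approach}, Math. Res. Lett. \textbf{13} (2006), 125--142.

\bibitem[CGST86]{CGST} W.~Cook, A.~M.~H. Gerards, A.~Schrijver, and \'E.~Tardos, \emph{Sensitivity theorems in integer linear programming}, Math. Programming \textbf{34} (1986), 251--264.

\bibitem[FMMS20]{FMMS} C.~A. Francisco, M.~Mastroeni, J.~Mermin, and J.~Schweig, \emph{Computing generalized Frobenius powers of monomial ideals}, arXiv:2005.14643.

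\bibitem[HY03]{HY} N.~Hara and K.~Yoshida, \emph{A generalization of tight closure and multiplier ideals}, Trans. Amer. Math. Soc. \textbf{355} (2003), 3143--3174.

\bibitem[Her16]{Her} D.~J. Hern\'andez, \emph{$F$-purity versus log canonicity for polynomials}, Nagoya Math. J. \textbf{224} (2016), 10--36.

\bibitem[HTW18a]{HTW1} D.~J. Hern\'andez, P.~Teixeira, and E.~E. Witt, \emph{Frobenius powers}, arXiv:1802.02705.

\bibitem[HTW18b]{HTW2} D.~J. Hern\'andez, P.~Teixeira, and E.~E. Witt, \emph{Frobenius powers of some monomial ideals}, arXiv:1808.09508.

\bibitem[How01]{How} J.~A. Howald, \emph{Multiplier ideals of monomial ideals}, Trans. Amer. Math. Soc. \textbf{353} (2001), 2665--2671.

\bibitem[JM08]{JM} S.-Y. Jow and E.~Miller, \emph{Multiplier ideals of sums via cellular resolutions}, Math. Res. Lett. \textbf{15} (2008), 359--373.

\bibitem[Kat70]{Katz} N.~M. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

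\bibitem[Laz04]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[MS11]{MS} M.~Musta\c{t}\u{a} and V.~Srinivas, \emph{Ordinary varieties and the comparison between multiplier ideals and test ideals}, Nagoya Math. J. \textbf{204} (2011), 125--157.

\bibitem[MTW05]{MTW} M.~Musta\c{t}\u{a}, S.~Takagi, and K.~Watanabe, \emph{$F$-thresholds and Bernstein--Sato polynomials}, European Congress of Mathematics, Eur. Math. Soc., 2005, 341--364.

\bibitem[Sch86]{Sch} A.~Schrijver, \emph{Theory of linear and integer programming}, Wiley, 1986.

\bibitem[Shi26]{Shi} T.~Shibuta, \emph{Uniform comparison of multiplier and test ideals for polynomials with affinely independent support}, arXiv:2611.05914.

\bibitem[SV23]{SV} K.~E. Smith and A.~Vraciu, \emph{Values of the $F$-pure threshold for homogeneous polynomials}, J. Lond. Math. Soc. (2) \textbf{108} (2023).

\bibitem[Tak06]{Tak} S.~Takagi, \emph{Formulas for multiplier ideals on singular varieties}, Amer. J. Math. \textbf{128} (2006), 1345--1362.

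\bibitem[Ter88]{Ter} T.~Terasoma, \emph{Complete intersections of hypersurfaces: the Fermat case and the quadric case}, Japan. J. Math. \textbf{14} (1988), 309--384.

\bibitem[Wan93]{Wan} D.~Wan, \emph{Newton polygons of zeta functions and $L$ functions}, Ann. of Math. (2) \textbf{137} (1993), 249--293.

\end{thebibliography}
}

\end{document}
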